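\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\title{Action of $W_{1+\infty}$ operators on Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a closed formula for every matrix element of the generators of $W_{1+\infty}$, including all Virasoro operators, in the basis of Hall-Littlewood polynomials with an arbitrary parameter. At roots of unity we also obtain a Murnaghan-Nakayama type rule for the twisted Virasoro operators.
\end{abstract}

\section{Introduction}\label{sec:intro}

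Hall-Littlewood polynomials depend on a parameter $\rho$. They reduce to Schur polynomials at $\rho=0$ and to Schur Q-polynomials at $\rho=-1$. Mironov and Morozov \cite{MM} suggested expanding the generalized Kontsevich model in these polynomials, with $\rho$ a root of unity. This model is characterized by $W$-constraints (see \cite{FKN}), of which the Virasoro constraints form only the spin 2 part. One would therefore like to know the matrices of all $W$-operators in a Hall-Littlewood basis.

Liu and Yang \cite{LY1} computed the action of Virasoro operators when $\rho$ is a root of unity whose order divides the degree of the operator. This extended a result of Aokage, Shinkawa and Yamada \cite{ASY} on Q-polynomials. The answer in \cite{LY1} is a combination of polynomials indexed by integer vectors, which must still be straightened before a matrix element can be read off. In \cite{LY2}, Liu and Yang treated operators of arbitrary spin for $\rho=0$ and $\rho=-1$, and left other values of $\rho$ open. Here we allow every spin, every degree and every $\rho\in\mathbb{C}$, and we express the answer in a basis.

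Let $\Lambda=\mathbb{C}[t_1,t_2,\ldots]$, where $p_r=rt_r$ is the $r$-th power sum. For a partition $\la$, write $\la'$ for its conjugate and $m_e(\la)$ for the number of parts equal to $e$. Put $(a;\rho)_j=\prod_{i=0}^{j-1}(1-a\rho^i)$. We use the Hall-Littlewood polynomials $P_\la$ and $Q_\la=\prod_{e\geq1}(\rho;\rho)_{m_e(\la)}\cdot P_\la$ of \cite[Chapter III]{Mac}, with $\rho$ in place of $t$. The $P_\la$ form a basis of $\Lambda$ for each $\rho\in\mathbb{C}$.

The generators $W^{(k)}_m$ of $W_{1+\infty}$ are defined by the vertex operator
\begin{equation}\label{eqn:X}
X(y)=\exp\Bigg(\sum_{r\geq1}(y^r-1)t_r\Bigg)\exp\Bigg(\sum_{r\geq1}\frac{1-y^{-r}}{r}\frac{\partial}{\partial t_r}\Bigg)
=\sum_{k\geq0}\frac{(y-1)^k}{k!}\sum_{m\in\mathbb{Z}}W^{(k)}_m,
\end{equation}
where $W^{(k)}_m$ lowers the degree by $m$. We call $k$ the spin. Let $J_r=\partial/\partial t_r$ and $J_{-r}=p_r$ for $r>0$, and let $J_0=0$. Then $W^{(1)}_m=J_m$ and $W^{(2)}_m=2L_m-(m+1)J_m$, where $L_m=\frac12\sum_r :\!J_rJ_{m-r}\!:$ are the Virasoro operators. Write
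\[ X(y)P_\mu=\sum_\la M_{\la\mu}(y)P_\la .\]
If $|\mu|-|\la|=m$, the coefficient of $P_\la$ in $W^{(k)}_mP_\mu$ is the $k$-th derivative of $M_{\la\mu}$ at $y=1$.

Our formula is built from a few elementary weights. Let $\qb{u}{k}$ be the Gaussian binomial coefficient in $\rho$, which is zero unless $0\leq k\leq u$. For integers $u,v\geq0$ and $j$, set
\begin{align*}
\varphi(u,v,j;a,b)&=\sum_{h,k\geq0,\ h+k=j}a^h(-b)^k\rho^{\binom h2}\qb{u}{k}\qb{v+h}{h},\\
f_y(u,v,j)&=\varphi(u,v,j;\rho y,\rho),\qquad g_y(u,v,j)=\rho^u\varphi(u,v,j-1;\rho y,\rho^{-1}),\\
\sigma_y(u,j,k)&=(-1)^{j+k-1}(\rho y;\rho)_j(y^{-1};\rho)_k\sum_{s=0}^{u-1}y^s\rho^{s-j+k+1}\qb{s}{j-1}\qb{u-1-s}{k},
\end{align*}
with $\sigma_y(u,j,k)=0$ unless $j\geq1$ and $k\geq0$. All of these are polynomials in $\rho$. Given partitions $\la$ and $\mu$, define for $e\geq1$
\[ j_e=\mu'_e-\la'_e \]
and
\begin{align*}
f_e^+&=f_{1/y}(m_e(\la),m_e(\mu),j_{e+1}), & f_e^-&=f_y(m_e(\la),m_e(\mu),-j_e),\\
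g_e^+&=g_{1/y}(m_e(\la),m_e(\mu),j_{e+1}), & g_e^-&=g_y(m_e(\la),m_e(\mu),-j_e),\\
\sigma_e^+&=y^{e-1-\la'_{e+1}}\sigma_{1/y}(m_e(\la),j_{e+1},-j_e), & \sigma_e^-&=y^{e-\la'_e}\sigma_y(m_e(\la),-j_e,j_{e+1}).
\end{align*}
Finally, put $\sigma_0^+=(-1)^{j_1-1}y^{-\mu'_1}$ if $j_1\geq1$, and $\sigma_0^+=0$ otherwise. Our first theorem evaluates all the matrix elements.

\begin{thm}\label{thm:main}
Let $\rho\in\mathbb{C}$, let $\la,\mu$ be partitions, and let $N\geq\max\{\la_1,\mu_1\}$. Then
\begin{align}
M_{\la\mu}(y)={}&y^N\prod_e f_e^-+(1-y)\sum_{\substack{1\leq c\leq N\\ j_c=0}}y^{c-1-\la'_c}\prod_{e<c}f_e^-\prod_{e\geq c}f_e^+\nonumber\\
&+(y-1)\sum_{0\leq c<d\leq N}\sigma_c^+\prod_{e<c}f_e^-\prod_{c<e<d}g_e^+\prod_{e\geq d}f_e^+\nonumber\\
&+(y-1)\sum_{0\leq d<c\leq N}\sigma_c^-\prod_{e\leq d}f_e^-\prod_{d<e<c}g_e^-\prod_{e>c}f_e^+,\label{eqn:main}
\end{align}
where $e$ is restricted to $1\leq e\leq N$ in all products.
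\end{thm}

The right hand side is a sum of at most $(N+1)^2$ products over columns. It involves no straightening, no recursion and no summation over intermediate partitions.

The next theorem describes the support of these matrices. A \emph{run} of the pair $(\la,\mu)$ is a maximal interval of indices $e$ on which $j_e$ is nonzero and of constant sign. An operator is \emph{nested} if its matrix element between $P_\la$ and $P_\mu$ vanishes unless $\la\subset\mu$ or $\mu\subset\la$.

\begin{thm}\label{thm:support}
{\rm(i)} If $P_\la$ occurs in $W^{(k)}_mP_\mu$, then $(\la,\mu)$ has at most $k$ runs, and every negative run precedes every positive run.

{\rm(ii)} Let $\rho\neq0$ and $W=\sum_{k=1}^KC_kW^{(k)}_m$ with $C_K\neq0$. Then $W$ is nested if and only if either $K=1$, or $K=2$ and $\rho^m=1$.
\end{thm}

The Virasoro formulas of \cite{LY1} either only raise or only lower the indices. Part (ii) shows that for $\rho\neq0$ this property is confined to the range of spins and degrees considered there. In that range we can give a shorter rule.

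Let $\xi$ be a primitive $n$-th root of unity, $n\geq2$, and let $\Lambda^{(n)}=\mathbb{C}[t_r: n\nmid r]$. A partition is \emph{$n$-regular} if all its multiplicities are less than $n$. At $\rho=\xi$, the $Q_\la$ with $\la$ $n$-regular form a basis of $\Lambda^{(n)}$, and all other $Q_\la$ vanish. For $m\neq0$, the twisted Virasoro operator $L^{(n)}_m$ of \cite{LY1} is obtained from $L_{mn}$ by deleting every term which contains some $J_r$ with $n\mid r$.

For $\mu\subsetneq\la$, put $\theta_e=\la'_e-\mu'_e$ and let $c=c(\la/\mu)$ be the last column which meets $\la/\mu$. Define
\begin{equation}\label{eqn:chi}
\chi(\la/\mu)=\qb{m_c(\la)}{\theta_c}\prod_{i=1}^{\theta_c-1}(\rho^i-1)\prod_{e=1}^{c-1}\varphi(m_e(\la),m_e(\mu),\theta_e;1,1).
\end{equation}
This vanishes unless $\la/\mu$ occupies consecutive columns. At $\rho=\xi$, define
\[
\omega(\la/\mu)=c(\la/\mu)\,\chi(\la/\mu)+\sum_{\substack{\mu\subsetneq\kappa\subsetneq\la\\ c(\la/\kappa)<c(\kappa/\mu)}}\big(1-\xi^{-|\la/\kappa|}\big)\,\chi(\la/\kappa)\,\chi(\kappa/\mu).
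\]

\begin{thm}\label{thm:root}
Let $\rho=\xi$ and $m\geq1$. With $\la,\mu$ restricted to $n$-regular partitions such that $\mu\subset\la$ and $|\la/\mu|=mn$, we have
\begin{align}
L^{(n)}_mQ_\la&=\sum_\mu\omega(\la/\mu)\,Q_\mu,\label{eqn:Lplus}\\
L^{(n)}_{-m}P_\mu&=\sum_\la\Bigg(\omega(\la/\mu)+\sum_{\substack{\mu\subsetneq\kappa\subsetneq\la\\ n\nmid|\la/\kappa|}}\frac{\xi^{|\la/\kappa|}+\xi^{-|\la/\kappa|}-1}{2}\,\chi(\la/\kappa)\,\chi(\kappa/\mu)\Bigg)P_\la.\label{eqn:Lminus}
\end{align}
\end{thm}

This gives the action computed in the two main theorems of \cite{LY1} in straightened form. Special cases of these coefficients were listed in \cite[Section 4]{MM}.

Two variants of the higher spin operators are also of interest. The operators $P^{(k)}_m(\rho)$ of \cite{LY2} arise from \eqref{eqn:X} by replacing each multiplication operator $t_r$ with $(1-\rho^r)t_r$. The twisted operators $W^{(k|n)}_m$ on $\Lambda^{(n)}$ arise by deleting all terms with $n\mid r$. Let
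\begin{equation}\label{eqn:Pi}
\Pi_{\la\mu}(a,b)=\prod_{e\geq1}\varphi(m_e(\la),m_e(\mu),\la'_e-\mu'_e;a,b).
\end{equation}
Let $H_r$ be the matrix whose $(\la,\mu)$ entry is $\chi(\la/\mu)$ if $\mu\subset\la$ and $|\la/\mu|=r$, and is zero otherwise.

\begin{cor}\label{cor:variants}
Let $|\mu|-|\la|=m$. For every $\rho\in\mathbb{C}$, the coefficient of $P_\la$ in $P^{(k)}_m(\rho)P_\mu$ is the $k$-th derivative at $y=1$ of
\[ \sum_{\kappa\subset\la}\Pi_{\la\kappa}(\rho,\rho y)\,M_{\kappa\mu}(y). \]
For $\rho=\xi$ and $\mu$ $n$-regular, the coefficient of $P_\la$ in $W^{(k|n)}_mP_\mu$ is the $k$-th derivative at $y=1$ of the $(\la,\mu)$ entry of
$\exp\big(\sum_{n\mid r}\frac{1-y^r}{r}H_r\big)M(y)$.
\end{cor}

\begin{rem}
The first statement covers the values of $\rho$ left open in \cite{LY2}. Unlike Theorem \ref{thm:main}, the corollary still involves finite sums over intermediate partitions, which we have not been able to remove. Our formulas turn the $W$-constraints of the generalized Kontsevich model into explicit linear equations for its Hall-Littlewood coefficients. We do not solve these equations in closed form.
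\end{rem}

The method of commuting an operator through Jing's vertex operators \cite{J} comes from \cite{LY1}. We apply it to the adjoint of $X(y)$, for which the commutation relation closes for all $\rho$. The straightening uses two lemmas. Lemma \ref{lem:pieri} and its Corollary \ref{cor:MN} are essentially known. They combine the vertical strip rule \cite[III (3.2)]{Mac} with a Pieri rule of Konvalinka and Lauve \cite{KL}, and factorizations over columns of this kind appear in \cite{KL}, \cite{JL2} and \cite{VP}. Other Murnaghan-Nakayama rules for Hall-Littlewood polynomials are given in \cite{JL1} and \cite{JL2}. Lemma \ref{lem:insert} was suggested by Baxter's $TQ$ relation for the $q$-boson model (see \cite{DP} and \cite{Ko}). We prove both lemmas directly.

Section \ref{sec:pre} collects the necessary facts on Hall-Littlewood polynomials and proves the straightening formulas. Theorems \ref{thm:main} and \ref{thm:support} and Corollary \ref{cor:variants} are proved in Section \ref{sec:W}. In Section \ref{sec:root} we recover Theorem 1.1 of \cite{LY1} and prove Theorem \ref{thm:root}. Appendix \ref{sec:ex} contains examples.

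\section{Preliminaries}\label{sec:pre}

\subsection{Hall-Littlewood polynomials}

The $P_\la$ form a $\mathbb{C}[\rho]$-basis of $\Lambda[\rho]$, so $M_{\la\mu}(y)$ is a polynomial in $\rho$ and $y^{\pm1}$. We may therefore treat $\rho$ as an indeterminate, and we do so unless a value is specified. There is a symmetric bilinear form with $\langle P_\la,Q_\mu\rangle=\delta_{\la\mu}$, for which the adjoint of $p_r$ is $p_r^\perp=(1-\rho^r)^{-1}\partial/\partial t_r$ (see \cite[III.4]{Mac}). Following \cite{J}, put
\[
B(z)=\sum_{a\in\mathbb{Z}}B_az^a=\exp\Bigg(\sum_{r\geq1}\frac{1-\rho^r}{r}p_rz^r\Bigg)\exp\Bigg(-\sum_{r\geq1}\frac{1-\rho^r}{r}p_r^\perp z^{-r}\Bigg).
\]
For $\alpha\in\mathbb{Z}^l$, write $B_\alpha=B_{\alpha_1}\cdots B_{\alpha_l}$ and $Q_\alpha=B_\alpha\cdot1$. By \cite{J}, this is the usual $Q_\alpha$ when $\alpha$ is a partition. We have $B_0\cdot1=1$ and $B_a\cdot1=0$ for $a<0$. The following relations hold (see \cite{J} or \cite[Section 2]{LY1}):
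\begin{gather}
[p_r,B_a]=B_{a+r},\qquad [p_r^\perp,B_a]=B_{a-r},\label{eqn:pB}\\
B_aB_d-\rho B_{a+1}B_{d-1}=\rho B_dB_a-B_{d-1}B_{a+1}.\label{eqn:BB}
\end{gather}
In particular $B_aB_{a+1}=\rho B_{a+1}B_a$. We write $x_i$ for the operation which adds $1$ to the $i$-th index, so that $x_i^rB_\alpha=B_{\alpha+r\epsilon_i}$ and $x_i^rQ_\alpha=Q_{\alpha+r\epsilon_i}$. These operations act on indices before any relation is used. For a single letter we write $x$ in place of $x_1$.

A \emph{signature} is a weakly decreasing vector in $\mathbb{Z}^l$, and the word $B_\alpha$ is \emph{ordered} if $\alpha$ is a signature. For a signature $\alpha$ and $e\in\mathbb{Z}$, let $m_e(\alpha)=\#\{i:\alpha_i=e\}$ and $\alpha'_e=\#\{i:\alpha_i\geq e\}$. An ordered word sends $1$ to zero if it has a negative index. Otherwise it sends $1$ to a basis element $Q_\mu$.

Let $\mathcal{B}$ be the abstract algebra with generators $B_a$ and relations \eqref{eqn:BB}. We use three of its properties.

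(a) For $a<d$, induction on $d-a$ shows that $B_aB_d$ is a $\mathbb{Z}[\rho]$-combination of words $B_{a'}B_{d'}$ with $d\geq a'\geq d'\geq a$ and $a'+d'=a+d$. Such a replacement decreases $\sum_i i\alpha_i$ and keeps the indices bounded, so the ordered words span $\mathcal{B}$. If $\la$ is a signature, the replacement also preserves each of the componentwise inequalities $\alpha\geq\la$ and $\alpha\leq\la$.

(b) Let $G(x)$ be a power series with $G(0)=1$. The substitution $B_a\mapsto G(x)B_a$ preserves \eqref{eqn:BB}. It therefore defines an automorphism $\Gamma_G$ of the completion of $\mathcal{B}$ in which the degree may tend to $+\infty$. We have $\Gamma_G\Gamma_{G'}=\Gamma_{GG'}$.

(c) The map $B_a\mapsto B_{-a}$ extends to an anti-automorphism of $\mathcal{B}$. Hence every formula for raising indices has a \emph{mirror image} for lowering indices.

\subsection{Straightening formulas}

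We start with two evaluations of $\varphi$.

\begin{lem}\label{lem:phi}
We have
\begin{align}
\varphi(u,u-j,j;a,b)&=\qb uj\prod_{i=0}^{j-1}(a\rho^i-b) &&(0\leq j\leq u),\label{eqn:phi1}\\
f_w(u,u+1-j,j)&=\frac{(-\rho)^j(w;\rho)_j}{1-w}\left(\qb uj-w\qb{u+1}j\right) &&(0\leq j\leq u+1).\label{eqn:phi2}
\end{align}
\end{lem}
{\bf Proof}:
Since $\qb uk\qb{u-k}h=\qb u{h+k}\qb{h+k}h$, equation \eqref{eqn:phi1} is the $q$-binomial theorem. Equation \eqref{eqn:phi2} is trivial for $j=0$. For $j\geq1$, substitute
$\qb{u+1-k}h=\qb{u-k}h+\rho^{u+1-j}\qb{u-k}{h-1}$ in the definition of $\varphi$. The same computation gives
\[
\varphi(u,u+1-j,j;a,b)=\qb uj\prod_{i=0}^{j-1}(a\rho^i-b)+a\rho^{u+1-j}\qb u{j-1}\prod_{i=1}^{j-1}(a\rho^i-b).
\]
Now set $a=\rho w$ and $b=\rho$, and use $\rho^{u+1-j}\qb u{j-1}=\qb{u+1}j-\qb uj$.
$\Box$

For signatures $\alpha,\beta$ of the same length, we write $j_e=\beta'_e-\alpha'_e$. Note that
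\begin{equation}\label{eqn:flux}
m_e(\beta)=m_e(\alpha)+j_e-j_{e+1}.
\end{equation}
Mirror images of the formulas below have $x_i^{-1}$ in place of $x_i$ and $-j_e$ in place of $j_{e+1}$.

\begin{lem}\label{lem:pieri}
For a signature $\alpha$,
\[
\prod_i\frac{1-bx_i}{1-ax_i}\,B_\alpha=\sum_\beta F_{\alpha\beta}(a,b)B_\beta,\qquad
F_{\alpha\beta}(a,b)=\prod_{e\in\mathbb{Z}}\varphi(m_e(\alpha),m_e(\beta),j_{e+1};a,b),
\]
where $\beta$ runs over signatures of the same length.
\end{lem}
{\bf Proof}:
From $B_eB_{e+1}=\rho B_{e+1}B_e$ we get
\begin{equation}\label{eqn:block}
(B_e-bB_{e+1})^u=\sum_k(-b)^k\qb uk B_{e+1}^kB_e^{u-k}.
\end{equation}
Apply this to each block of equal indices in $B_\alpha$. All the resulting words $B_\kappa$ are ordered. They are parametrized by independent integers $0\leq k_e\leq m_e(\alpha)$, with $\kappa'_{e+1}=\alpha'_{e+1}+k_e$. This proves the case $a=0$.

Next, with $h_e=\beta'_{e+1}-\kappa'_{e+1}$,
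\begin{equation}\label{eqn:Fa0}
F_{\kappa\beta}(a,0)=\prod_e a^{h_e}\rho^{\binom{h_e}2}\qb{m_e(\beta)+h_e}{h_e},
\end{equation}
which is zero if some $h_e<0$. The $e$-th factor depends on $\kappa$ only through $h_e=j_{e+1}-k_e$. Hence the sum over $\kappa$ in the matrix product $F(0,b)F(a,0)$ splits into independent sums over the $k_e$, and $F(0,b)F(a,0)=F(a,b)$.

We claim that $F(a,a)$ is the identity matrix. Let $\alpha\neq\beta$. If some $j_e<0$, then $F_{\alpha\beta}=0$. Otherwise take the smallest $e$ with $j_{e+1}>0$. By \eqref{eqn:flux} and \eqref{eqn:phi1}, the $e$-th factor vanishes at $a=b$. This proves the claim.

Thus $F(a,0)$ is the inverse of the unitriangular matrix $F(0,a)$, and so it describes the inverse of $\Gamma_{1-ax}$. This is the case $b=0$. The general case follows by composition.
$\Box$

\begin{cor}\label{cor:MN}
With $\Pi$ and $\chi$ given by \eqref{eqn:Pi} and \eqref{eqn:chi},
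\[ \exp\Bigg(\sum_{r\geq1}(a^r-b^r)t_r\Bigg)P_\mu=\sum_\la\Pi_{\la\mu}(a,b)P_\la, \]
and
\begin{equation}\label{eqn:MN}
p_rP_\mu=\sum_{|\la/\mu|=r}\chi(\la/\mu)P_\la,\qquad
p_r^\perp Q_\la=\sum_iQ_{\la-r\epsilon_i}=\sum_{|\la/\mu|=r}\chi(\la/\mu)Q_\mu.
\end{equation}
\end{cor}
{\bf Proof}:
By \eqref{eqn:pB} and the mirror image of Lemma \ref{lem:pieri},
\[
\exp\Bigg(\sum_{r\geq1}\frac{a^r-b^r}{r}p_r^\perp\Bigg)Q_\la=\prod_i\frac{1-bx_i^{-1}}{1-ax_i^{-1}}\,Q_\la=\sum_\mu\Pi_{\la\mu}(a,b)Q_\mu.
\]
Taking adjoints gives the first formula. For \eqref{eqn:MN}, set $b=1$ and differentiate at $a=1$. By \eqref{eqn:phi1}, the factor of $\Pi_{\la\mu}(a,1)$ with $e=c(\la/\mu)$ has the form $(a-1)\qb{m_c(\la)}{\theta_c}\prod_{i=1}^{\theta_c-1}(a\rho^i-1)$. So the derivative is $\chi(\la/\mu)$.
$\Box$

The next lemma allows one additional letter to move freely through a word.

\begin{lem}\label{lem:insert}
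Let $\gamma$ be a signature with all entries at least $c$, and let $\alpha=(\gamma,c)$. Put $\eta_c=1$ and $\eta_d=1-\rho w$ for $d>c$. Then
\begin{align*}
&\Bigg(\prod_i\frac{1-\rho x_i}{1-\rho wx_i}\,B_\gamma\Bigg)\sum_{d\geq c}B_d\\
&\quad=\sum_\beta\sum_{d\geq c}\eta_d\prod_{c\leq e<d}g_w(m_e(\gamma),m_e(\beta),j_{e+1})\prod_{e\geq d}f_w(m_e(\gamma),m_e(\beta),j_{e+1})\,B_\beta.
\end{align*}
Here $\beta$ runs over signatures of the same length as $\alpha$ with all entries at least $c$, and $j_e=\beta'_e-\alpha'_e$.
\end{lem}
{\bf Proof}:
We have $\frac{1-\rho wx}{1-x}B_c=\sum_{d\geq c}\eta_dB_d$. So the left hand side is the image under $\Gamma_{1/(1-\rho wx)}$ of
\[ E=\prod_i(B_{\gamma_i}-\rho B_{\gamma_i+1})\cdot\sum_{d\geq c}\eta_dB_d. \]
Let $S_e=\sum_{d>e}B_d$. Sum \eqref{eqn:BB}, with $a=e$, over all $d>e$. The two boundary terms cancel because $B_eB_{e+1}=\rho B_{e+1}B_e$, and we obtain
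\[ (B_e-\rho B_{e+1})S_e=S_e(\rho B_e-B_{e+1}). \]
Apply this to the factors of $E$ from right to left. This is possible since $\eta_d$ is constant for $d>c$. The result is
\[
E=\sum_{d\geq c}\eta_d\prod_{\gamma_i\geq d}(B_{\gamma_i}-\rho B_{\gamma_i+1})\cdot B_d\cdot\prod_{\gamma_i<d}(\rho B_{\gamma_i}-B_{\gamma_i+1}),
\]
where the factors are arranged in order of increasing $i$.

Fix $d$ and expand each block by \eqref{eqn:block}. Every word $B_\kappa$ obtained in this way is ordered. The words are parametrized by independent integers $0\leq k_e\leq m_e(\gamma)$.
For $e\geq d$, we have $\kappa'_{e+1}=\alpha'_{e+1}+k_e$, and the block contributes $(-\rho)^{k_e}\qb{m_e(\gamma)}{k_e}$.
For $c\leq e<d$, we have $\kappa'_{e+1}=\alpha'_{e+1}+k_e+1$, and the block contributes $\rho^{m_e(\gamma)}(-\rho^{-1})^{k_e}\qb{m_e(\gamma)}{k_e}$.

Now apply $\Gamma_{1/(1-\rho wx)}$, using \eqref{eqn:Fa0} with $a=\rho w$. We have $h_e+k_e=j_{e+1}$ in the first case and $h_e+k_e=j_{e+1}-1$ in the second. The sums over the $k_e$ again split, and they give $f_w$ and $g_w$ respectively.
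$\Box$

\section{Action of $W$-operators on Hall-Littlewood polynomials}\label{sec:W}

Throughout this section $w=y^{-1}$. The adjoint of $X(y)$ is $Y=Y_+Y_-$, where
\[
Y_+=\exp\Bigg(\sum_{r\geq1}\frac{(1-\rho^r)(1-w^r)}{r}p_r\Bigg),\qquad Y_-=\exp\Bigg(\sum_{r\geq1}\frac{y^r-1}{r}p_r^\perp\Bigg).
\]
It maps polynomials to power series, and $M_{\la\mu}(y)$ is the coefficient of $Q_\mu$ in $YQ_\la$. Put
\[ G(x)=\frac{1-\rho x}{1-\rho wx},\qquad \overline G(x)=\frac{1-\rho x^{-1}}{1-\rho yx^{-1}}, \]
expanded in powers of $x$ and of $x^{-1}$ respectively.

\begin{pro}\label{pro:rows}
For every $\alpha\in\mathbb{Z}^l$,
\begin{equation}\label{eqn:rows}
YQ_\alpha=(y-1)\sum_{i=1}^ly^{\alpha_i-i}\,T_i+w^l\Bigg(\prod_{k=1}^lG(x_k)B_\alpha\Bigg)Y\cdot1,
\end{equation}
where
\[ T_i=\prod_{k<i}G(x_k)\cdot\sum_{r\in\mathbb{Z}}x_i^r\cdot\prod_{k>i}\overline G(x_k)\ Q_\alpha. \]
In each degree only finitely many terms are nonzero.
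\end{pro}
{\bf Proof}:
By \eqref{eqn:pB},
\[
Y_-B_a=\Big(\frac{1-x^{-1}}{1-yx^{-1}}B_a\Big)Y_-,\qquad \big(G(x)B_a\big)Y_+=Y_+\Big(\frac{1-x}{1-wx}B_a\Big),
\]
where the first fraction is expanded in $x^{-1}$ and the second in $x$. With these expansions,
\[ \frac{1-x^{-1}}{1-yx^{-1}}-w\,\frac{1-x}{1-wx}=(1-w)\sum_{r\in\mathbb{Z}}w^rx^r. \]
Therefore
\[ YB_a-w\big(G(x)B_a\big)Y=(1-w)y^a\,Y_+B(w)Y_-. \]
The product $Y_+B(w)Y_-$ is normally ordered. Adding exponents shows that it equals $B(1)D$, where $D=\exp\big(\sum_r\rho^r(y^r-1)p_r^\perp/r\big)$. By \eqref{eqn:pB}, $DQ_\beta=\prod_k\overline G(x_k)Q_\beta$ for any integer vector $\beta$. Moving $Y$ through the $l$ letters of $B_\alpha$ gives \eqref{eqn:rows}.

For the last statement, note that $DQ_\beta$ is a finite sum, that $B_d$ annihilates a given polynomial when $d$ is sufficiently negative, and that $G(x)$ has only nonnegative powers of $x$.
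$\Box$

\medskip
{\bf Proof of Theorem \ref{thm:main}}:
Append zeros to $\la$ so that its length $L$ is large. This changes neither $Q_\la$ nor the terms $T_i$ already present. The coefficient of $Q_\mu$ in the last term of \eqref{eqn:rows} is a polynomial in $w$ divisible by $w^L$. Letting $L\to\infty$, we get
\begin{equation}\label{eqn:allrows}
M_{\la\mu}(y)=(y-1)\sum_{i\geq1}y^{\la_i-i}\,[Q_\mu]\,T_i
\end{equation}
in $\mathbb{C}(\rho)((w))$, where $[Q_\mu]$ extracts a coefficient. We evaluate this sum in four steps.

\medskip
{\bf Step 1}: A single row with $c=\la_i\geq1$.

Let $u=m_c(\la)$. Write $i=\la'_{c+1}+1+s$ and $\bar s=u-1-s$, so that $s$ parts equal to $c$ lie above row $i$ and $\bar s$ lie below it. Let
\[ U=\prod_{k<i}G(x_k)\,B_{\la_1}\cdots B_{\la_{i-1}},\qquad V=\prod_{k>i}\overline G(x_k)\,B_{\la_{i+1}}\cdots B_{\la_L}. \]
Then
\begin{equation}\label{eqn:three}
T_i=\Big(U\sum_{d\geq c}B_d\Big)V\cdot1+U\Big(\sum_{d\leq c}B_d\,V\Big)\cdot1-UB_cV\cdot1.
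\end{equation}
Lemmas \ref{lem:pieri} and \ref{lem:insert} expand $U$ and $U\sum_{d\geq c}B_d$ in ordered words with indices at least $c$. Their mirror images expand $V$ and $\sum_{d\leq c}B_dV$ in ordered words with indices at most $c$. So all concatenations in \eqref{eqn:three} are already ordered, and the two words which produce $Q_\mu$ are determined by $\mu$.

For the left word and $e>c$, the numbers $j_e$ are those of the pair $(\la,\mu)$. The same is true for the right word and $1\leq e\leq c$, while $j_e=0$ for $e\leq0$. Hence the factors with $e>c$ are $f_e^+$ or $g_e^+$, and the factors with $1\leq e<c$ are $f_e^-$ or $g_e^-$. For $e\leq0$ the $f$-factor is $1$ and the $g$-factor is $0$. So only $d\geq0$ occurs in the mirror image of Lemma \ref{lem:insert}.

It remains to record the factors with $e=c$. Put $j=j_{c+1}$ and $k=-j_c$. There is no contribution unless $j,k\geq0$. By Lemma \ref{lem:phi}, the factor coming from $U$ is
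\[ A_s=(-\rho)^j(w;\rho)_j\qb sj. \]
The factor coming from $U\sum_{d\geq c}B_d$, including the coefficient $\eta_d$ of Lemma \ref{lem:insert}, is
\begin{align*}
A'_s&=f_w(s,s+1-j,j)=\frac{(-\rho)^j(w;\rho)_j}{1-w}\left(\qb sj-w\qb{s+1}j\right)&&\text{if }d=c,\\
A''_s&=(1-\rho w)\,g_w(s,s+1-j,j)=(-1)^{j-1}\rho^{s-j+1}(\rho w;\rho)_j\qb s{j-1}&&\text{if }d>c.
\end{align*}
These closed expressions vanish when the required number of letters $B_c$ would be negative, so no further restriction on $\mu$ is needed. The factors $\overline A_{\bar s}$, $\overline A{}'_{\bar s}$, $\overline A{}''_{\bar s}$ for the right word are obtained by replacing $(s,j,w)$ with $(\bar s,k,y)$.

\medskip
{\bf Step 2}: The terms with $d\neq c$, for $c\geq1$.

We have $y^{\la_i-i}=y^{c-1-\la'_{c+1}}w^s$. Directly from the definition of $\sigma$,
\[
\sum_{s=0}^{u-1}w^sA''_s\overline A_{\bar s}=\sigma_w(u,j,k),\qquad
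\sum_{s=0}^{u-1}w^sA_s\overline A{}''_{\bar s}=w^{u-1}\sigma_y(u,k,j).
\]
Multiplying by $y^{c-1-\la'_{c+1}}$ gives $\sigma_c^+$ and $\sigma_c^-$. Terms with $d>N$ vanish because $j_{N+1}=0$. We thus obtain the second and third lines of \eqref{eqn:main}, except for the terms with $c=0$.

\medskip
{\bf Step 3}: The remaining terms, for $c\geq1$.

These are the terms with $d=c$ together with the last term of \eqref{eqn:three}. Put $C=(-\rho)^{j+k}(w;\rho)_j(y;\rho)_k$. Using $\frac1{1-w}+\frac1{1-y}=1$ and $\frac{-y}{1-y}=\frac1{1-w}$, we find
\[
w^s\big(A'_s\overline A_{\bar s}+A_s\overline A{}'_{\bar s}-A_s\overline A_{\bar s}\big)
=\frac{C}{1-w}\left(w^s\qb sj\qb{u-s}k-w^{s+1}\qb{s+1}j\qb{u-s-1}k\right).
\]
The sum over $0\leq s\leq u-1$ telescopes. By \eqref{eqn:flux} and \eqref{eqn:phi1}, it equals
\[
\frac{C}{1-w}\left(\delta_{j,0}\qb uk-w^u\delta_{k,0}\qb uj\right)=\frac{\delta_{j,0}f_c^--w^u\delta_{k,0}f_c^+}{1-w}.
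\]
For $1\leq c\leq N+1$, define
\[ Z_c=\delta_{j_c,0}\prod_{1\leq e<c}f_e^-\prod_{c\leq e\leq N}f_e^+. \]
Then the contribution of these terms to \eqref{eqn:allrows} is
\begin{equation}\label{eqn:stay}
y^{c-\la'_{c+1}}Z_{c+1}-y^{c-\la'_c}Z_c.
\end{equation}
This remains correct if $u=0$, or if $j$ or $k$ is negative, since \eqref{eqn:stay} is then zero.

\medskip
{\bf Step 4}: The rows with $\la_i=0$.

Now $i=\la'_1+1+s$ with $s\geq0$. We have $V\cdot1=1$, and $B_d\cdot1=0$ for $d<0$. So $T_i=U\sum_{d\geq0}B_d\cdot1$, and Lemma \ref{lem:insert} applies with $c=0$. The factors with $e=0$ are $A'_s$ and $A''_s$, with $j=j_1$. The sum of the $w^sA'_s$ telescopes, and $\sum_s z^s\qb s{j-1}=z^{j-1}/(z;\rho)_j$ for $j\geq1$. Hence
\[
(1-w)\sum_{s\geq0}w^sA'_s=\delta_{j,0},\qquad \sum_{s\geq0}w^sA''_s=(-w)^{j-1}\quad(j\geq1).
\]
The first sum contributes $y^{-\la'_1}Z_1$ to \eqref{eqn:allrows}. The second gives the terms with $c=0$ in the second line of \eqref{eqn:main}.

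Finally, adding $y^{-\la'_1}Z_1$ to the sum of \eqref{eqn:stay} over $1\leq c\leq N$ gives
\[ y^NZ_{N+1}+(1-y)\sum_{c=1}^Ny^{c-1-\la'_c}Z_c, \]
which is the first line of \eqref{eqn:main}. Both sides of \eqref{eqn:main} are polynomials in $\rho$, so the formula holds for all $\rho\in\mathbb{C}$.
$\Box$

\medskip
For the next proof we need the spin 2 part of Proposition \ref{pro:rows}. We have
\[
G(x)\equiv1-(y-1)\sum_{a\geq1}\rho^ax^a,\qquad \overline G(x)\equiv1+(y-1)\sum_{a\geq1}\rho^ax^{-a}\pmod{(y-1)^2}.
\]
The coefficient of $(y-1)^2$ in \eqref{eqn:rows} therefore gives
\begin{equation}\label{eqn:spin2}
\tfrac12\big(W^{(2)}_m\big)^\perp Q_\alpha=\Bigg(\sum_i(\alpha_i-i)x_i^m+\sum_{i<k}\sum_{a\geq1}\rho^a\big(x_i^{m+a}x_k^{-a}-x_i^ax_k^{m-a}\big)\Bigg)Q_\alpha+R,
\end{equation}
where $R$ comes from the last term of \eqref{eqn:rows}. Note that $R=0$ if $m<0$. In the double sum, a monomial $x_i^ax_k^{-b}$ with $a,b\geq1$ and $a-b=m$ has coefficient $\rho^b-\rho^a$. No other monomial has exponents of opposite signs.

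\medskip
{\bf Proof of Theorem \ref{thm:support}}:
(i) The weights vanish when their third argument is negative. Hence, for each nonzero term of \eqref{eqn:main}, there is a $c$ such that $j_e\leq0$ for $e\leq c$ and $j_e\geq0$ for $e>c$. This proves the statement on signs.

For the number of runs, it suffices to show that each nonzero term contains one factor $y-1$ for each run. By \eqref{eqn:flux} and \eqref{eqn:phi1}, $f_e^+$ is divisible by $y-1$ if $j_e=0<j_{e+1}$, and $f_e^-$ is divisible by $y-1$ if $j_e<0=j_{e+1}$. This accounts for all runs in the terms of the first line of \eqref{eqn:main}.

In a nonzero term of the second line, $j_e>0$ for $c<e\leq d$. The prefactor $y-1$ accounts for the run starting at $c+1$. A negative run ending at $c$ is accounted for by the factor $(y;\rho)_{-j_c}$ of $\sigma_c^+$. Every other run is accounted for by some $f_e^\pm$ as before. The third line is treated symmetrically.

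(ii) For $K=1$, the operator is nested by \eqref{eqn:MN}. Let $K=2$, and let $\la,\mu$ be partitions neither of which contains the other. Since $Y\cdot1$ is a combination of polynomials $Q_\nu$ indexed by partitions, property (a) shows that the last term of \eqref{eqn:rows}, with $\alpha=\la$, does not contribute to $Q_\mu$. By (a) again, neither does a monomial in \eqref{eqn:spin2} whose exponents all have the same sign. So the matrix element of $W^{(2)}_m$ is a $\mathbb{C}[\rho]$-combination of differences $\rho^b-\rho^a$ with $a-b=m$. It vanishes when $\rho^m=1$.

For the converse, fix $a,b\geq1$ with $a-b=m$. Take $\la=(\la_1,\la_2)$ with $\la_1>\la_2>b$, and $\mu=(\la_1+a,\la_2-b)$. Neither partition contains the other. We compute $M_{\la\mu}$ from \eqref{eqn:rows} with $l=2$. By (a), the unordered words in $T_1$ only give partitions with first part at most $\la_2$. The unordered words in $T_2$ only give partitions with second part at least $\la_1$. So only the word $B_\mu$ itself contributes. The coefficient of $x^{-b}$ in $\overline G$ is $\rho^by^{b-1}(y-1)$, and that of $x^a$ in $G$ is $-\rho^ay^{-a}(y-1)$. Hence
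\[ M_{\la\mu}(y)=(y-1)^2\big(\rho^by^{\la_1+b-2}-\rho^ay^{\la_2-a-2}\big). \]
If $K\geq2$, the corresponding matrix element of $W$ is
\[ \rho^b\pi(\la_1+b-2)-\rho^a\pi(\la_2-a-2),\qquad \pi(z)=\sum_{k=2}^KC_k\,k!\binom z{k-2}, \]
and $\pi$ has degree $K-2$. If $W$ is nested, this vanishes for all $\la_1>\la_2$. Since $\rho\neq0$, the polynomial $\pi$ is then a nonzero constant, and $\rho^a=\rho^b$. Thus $K=2$ and $\rho^m=1$.
$\Box$

\medskip
{\bf Proof of Corollary \ref{cor:variants}}:
The generating operator of the $P^{(k)}_m(\rho)$ is
\[ \exp\Bigg(\sum_{r\geq1}\big(\rho^r-(\rho y)^r\big)t_r\Bigg)X(y). \]
The derivatives $\partial/\partial t_r$ with $n\mid r$ vanish on $\Lambda^{(n)}$. So the generating operator of the $W^{(k|n)}_m$ agrees there with $\exp\big(\sum_{n\mid r}(1-y^r)t_r\big)X(y)$. Both statements now follow from Corollary \ref{cor:MN}.
$\Box$

\section{Virasoro operators at roots of unity}\label{sec:root}

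In this section $\rho=\xi$ and $r=mn$ with $m\geq1$. We first recall why the $n$-regular partitions index a basis. By the definition of $B(z)$, all $Q_\alpha$ lie in $\Lambda^{(n)}$. For a partition $\la$, $Q_\la$ is a nonzero multiple of $P_\la$ if $\la$ is $n$-regular, and is zero otherwise. In each degree there are as many $n$-regular partitions as partitions with no part divisible by $n$. So the nonzero $Q_\la$ form a basis of $\Lambda^{(n)}$. The bilinear form is still defined on $\Lambda^{(n)}$. Specializing the Cauchy identity \cite[III (4.4)]{Mac} shows that $\langle P_\la,Q_\mu\rangle=\delta_{\la\mu}$ for $n$-regular $\la,\mu$.

The following statement is Theorem 1.1 of \cite{LY1} for $m\geq1$. We derive it from \eqref{eqn:spin2}.

\begin{pro}\label{pro:LY}
For every integer vector $\alpha$,
\begin{equation}\label{eqn:LY}
L^{(n)}_mQ_\alpha=\Bigg(\sum_i\alpha_ix_i^{-r}+\sum_{i<k}\sum_{a=1}^{r-1}(1-\xi^{-a})\,x_i^{a-r}x_k^{-a}\Bigg)Q_\alpha.
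\end{equation}
\end{pro}
{\bf Proof}:
For indeterminate $\rho$ we have
\begin{align*}
\tfrac12\big(W^{(2)}_{-r}\big)^\perp&=\sum_{a\geq1}(1-\rho^a)p_ap_{a+r}^\perp+\frac12\sum_{a=1}^{r-1}p_a^\perp p_{r-a}^\perp+\frac{r-1}2p_r^\perp,\\
L_r&=\sum_{a\geq1}(1-\rho^{a+r})p_ap_{a+r}^\perp+\frac12\sum_{a=1}^{r-1}(1-\rho^a)(1-\rho^{r-a})p_a^\perp p_{r-a}^\perp.
\end{align*}
On $Q_\alpha$, the operator $p_a^\perp$ acts as $\sum_ix_i^{-a}$. After applying both lines to $Q_\alpha$ we may therefore set $\rho=\xi$, and the two infinite sums become equal. Since $\sum_{a=1}^{r-1}(1-\xi^a-\xi^{-a})=r+1$, the difference $L_r-\frac12(W^{(2)}_{-r})^\perp$ acts on $Q_\alpha$ as
\[ \sum_ix_i^{-r}+\sum_{i<k}\sum_{a=1}^{r-1}(1-\xi^a-\xi^{-a})\,x_i^{a-r}x_k^{-a}. \]
In \eqref{eqn:spin2}, the monomials with exponents of opposite signs cancel at $\rho=\xi$. So $\frac12(W^{(2)}_{-r})^\perp$ acts on $Q_\alpha$ as
\[ \sum_i(\alpha_i-1)x_i^{-r}+\sum_{i<k}\sum_{a=1}^{r-1}\xi^a\,x_i^{a-r}x_k^{-a}. \]
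Add the two expressions, and note that $L_r=L^{(n)}_m$ on $\Lambda^{(n)}$.
$\Box$

\medskip
We next show that pairs of equal parts contribute nothing to \eqref{eqn:LY}.

\begin{lem}\label{lem:equal}
If $u<n$ and $c\in\mathbb{Z}$, then in $\mathcal{B}$
\[ \sum_{1\leq i<k\leq u}\ \sum_{a=1}^{r-1}(1-\xi^{-a})\,x_i^{a-r}x_k^{-a}\,B_c^u=0. \]
\end{lem}
{\bf Proof}:
The relations \eqref{eqn:BB} are invariant under shifting all indices, so we may assume $c=0$. For $\alpha\in\mathbb{Z}^u$, let $R_\alpha$ be the symmetrization in $z_1,\ldots,z_u$ of $z^\alpha\Delta$, where
\[ \Delta=\prod_{i<k}\frac{z_i-\xi z_k}{z_i-z_k}. \]
The relation \eqref{eqn:BB} in positions $i,i+1$ corresponds to $z_{i+1}-\xi z_i$ times a Laurent polynomial symmetric in $z_i,z_{i+1}$. Its product with $\Delta$ is antisymmetric in these two variables. Hence $B_\alpha\mapsto R_\alpha$ is a well defined linear map on the span of the words of length $u$ in $\mathcal{B}$.

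For a signature $\beta$, we have
$R_\beta=(1-\xi)^{-u}\prod_e(\xi;\xi)_{m_e(\beta)}\cdot P_\beta(z_1,\ldots,z_u)$
by \cite[III.2]{Mac}, where $P_\beta$ is extended to signatures by multiplication with powers of $z_1\cdots z_u$. The scalar is nonzero because $u<n$. So the $R_\beta$ are linearly independent, and by (a) the map is injective.

The symmetrization of $\Delta$ is a constant. Apply the derivation $\sum_iz_i^{1-r}\partial/\partial z_i$, which commutes with symmetrization. It multiplies $\Delta$ by
\[
\sum_{i<k}\left(\frac{z_i^{1-r}-\xi z_k^{1-r}}{z_i-\xi z_k}-\frac{z_i^{1-r}-z_k^{1-r}}{z_i-z_k}\right)=\sum_{i<k}\sum_{a=1}^{r-1}(1-\xi^{-a})\,z_i^{a-r}z_k^{-a},
\]
where we used $\xi^r=1$. Thus the element in the lemma maps to zero, and so it is zero.
$\Box$

\medskip
{\bf Proof of Theorem \ref{thm:root}}:
We first refine \eqref{eqn:MN}. For any partition $\la$ and any $a,c\geq1$,
\begin{equation}\label{eqn:local}
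\sum_{i:\,\la_i=c}Q_{\la-a\epsilon_i}=\sum_{\substack{|\la/\mu|=a\\ c(\la/\mu)=c}}\chi(\la/\mu)\,Q_\mu.
\end{equation}
To see this, apply \eqref{eqn:MN} to the partition formed by the parts of $\la$ which are at most $c$. Then apply the operators $B_{\la_i}$ with $\la_i>c$. The words remain ordered, and $\chi$ is unchanged by the additional parts. This gives \eqref{eqn:local} with $\la_i\leq c$ on the left and $c(\la/\mu)\leq c$ on the right. Subtracting the same identity for $c-1$ proves \eqref{eqn:local}.

Now let $\la$ be $n$-regular, and take $\alpha=\la$ in \eqref{eqn:LY}. By \eqref{eqn:local}, the first sum equals $\sum_\mu c(\la/\mu)\chi(\la/\mu)Q_\mu$. By Lemma \ref{lem:equal}, the pairs $i<k$ with $\la_i=\la_k$ contribute zero.

Consider the pairs with $\la_i=c$ and $\la_k=d$, where $c>d$. Apply \eqref{eqn:local} to the parts which are at most $d$, in order to sum $x_k^{-a}$ over $k$. This yields the partitions $\kappa$ with $|\la/\kappa|=a$ and $c(\la/\kappa)=d$, with coefficients $\chi(\la/\kappa)$. The rows of length $c$ in $\kappa$ are the same as in $\la$. So a second application of \eqref{eqn:local} sums $x_i^{a-r}$ over $i$, and yields the $\mu$ with $c(\kappa/\mu)=c$, with coefficients $\chi(\kappa/\mu)$. Summing over $a$ and over $c>d$ gives the second part of $\omega(\la/\mu)$. Since $Q_\mu=0$ unless $\mu$ is $n$-regular, this proves \eqref{eqn:Lplus}.

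On $\Lambda^{(n)}$, the adjoint of $\partial/\partial t_a$ is $(1-\xi^a)p_a$. Since $\xi^{a+r}=\xi^a$, the adjoint of $p_a\,\partial/\partial t_{a+r}$ is $p_{a+r}\,\partial/\partial t_a$. The adjoint of $\partial^2/\partial t_a\partial t_{r-a}$ is $(2-\xi^a-\xi^{-a})p_ap_{r-a}$. Therefore
\[
L^{(n)}_{-m}=\big(L^{(n)}_m\big)^\perp+\frac12\sum_{\substack{1\leq a<r\\ n\nmid a}}(\xi^a+\xi^{-a}-1)\,p_ap_{r-a}.
\]
Equation \eqref{eqn:Lminus} now follows from \eqref{eqn:Lplus} and \eqref{eqn:MN}.
$\Box$

\appendix
\section{Examples}\label{sec:ex}

\begin{exa}
Let $\rho=0$, so that $P_\la$ is the Schur polynomial $s_\la$. Then $f_y(u,v,j)=\delta_{j,0}$ and $g_y(u,v,j)=(-1)^u\delta_{j,u+1}$. Moreover $\sigma_y(u,j,k)=(-y)^{j-1}$ if $k=0$ and $1\leq j\leq u$, and it is zero otherwise. For $\la\neq\mu$, formula \eqref{eqn:main} vanishes unless the two diagrams differ by a border strip. In that case a single term survives, and
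\[ M_{\la\mu}(y)=(-1)^{\rm ht}(y-1)\,y^{\la_i-i}. \]
Here ${\rm ht}$ is the height of the strip, and $i$ is its lowest row if $\la\subset\mu$ and its highest row if $\mu\subset\la$. This is the straightened form of the formula for Schur polynomials in \cite{LY2}.
\end{exa}

\begin{exa}
Let $\la=(1,1,1)$ and $\mu=(3)$, so that $(j_1,j_2,j_3)=(-2,1,1)$. We have $f_2^+=\rho/y$, $g_2^+=f_3^+=1$, and
\[
\sigma_1^+=\rho^2(1-\rho/y)(1-y)(1-\rho y),\qquad \sigma_1^-=\rho y^{-2}(y-1)(1-\rho y)(1-\rho^2y).
\]
Three terms of \eqref{eqn:main} are nonzero, and
\[
M_{\la\mu}(y)=(y-1)\big(\sigma_1^+f_2^++\sigma_1^+g_2^++\sigma_1^-f_2^+\big)=\rho^2(y-1)^2(\rho y-1)(1-y^{-3}).
\]
This can be checked independently. The degree zero part of $X(y)$ acts on $s_\nu$ by the scalar $1+(y-1)^2\sum_{(i,k)\in\nu}y^{k-i-1}$. The same value of $M_{\la\mu}$ then follows from $s_3=P_3+\rho P_{21}+\rho^3P_{111}$, $s_{21}=P_{21}+(\rho+\rho^2)P_{111}$ and $s_{111}=P_{111}$.
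\end{exa}

\begin{exa}
Let $n=4$, $\la=(7,4,1)$ and $\mu=(7,1)$. Then $c(\la/\mu)=4$ and $\chi(\la/\mu)=\xi$. The only partition in the sum defining $\omega(\la/\mu)$ is $\kappa=(7,4)$, and $\chi(\la/\kappa)=\chi(\kappa/\mu)=1$. So the coefficient of $Q_{(7,1)}$ in $L^{(4)}_1Q_{(7,4,1)}$ is $4\xi+1-\xi^{-1}$, in agreement with equation (55) of \cite{MM}.
\end{exa}

\end{document}
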